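\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}

\title{\large The stability constant of the Lennard-Jones potential is less than $9.1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stability constant of the Lennard-Jones potential $\Phi(r)=r^{-12}-2r^{-6}$ in $\R^3$ is less than $9.1$. The previous upper bound was $14.316$, and close packings show that the constant is at least $8.61$. The proof combines a positive definite function with an averaged version, valid for soft particles, of Delsarte's bound for the kissing number. All the auxiliary functions are explicit, and the estimates reduce to inequalities in one variable which are proved in full.
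\end{abstract}

\section{Introduction}

The Lennard-Jones potential is the standard model for neutral atoms, which repel strongly when they overlap and attract weakly at a distance. In units for which its minimum is $-1$, attained at distance $1$, it reads
$$\Phi(r)=r^{-12}-2r^{-6}.$$
The energy of a finite set $X\subset\R^3$ is the sum over unordered pairs
$$E(X)=\sum_{\{x,y\}\subset X}\Phi(\|x-y\|).$$
The \emph{stability constant} $B$ is the least number such that $E(X)\ge -B|X|$ for all $X$; see \cite[section 3.2]{Ruelle} for background. We show that $B<9.1$ (theorem \ref{main}).

The constant $B$ enters exponentially in the known criteria for the gas phase. Procacci and Yuhjtman \cite{PY} proved that the Mayer series at inverse temperature $\beta$ converges for activities
$$|\lambda|<\frac{1}{e^{\beta B+1}\hat C(\beta)},\qquad \hat C(\beta)=\int_{\R^3}\big(1-e^{-\beta|\Phi(\|x\|)|}\big)\,dx .$$
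Schachinger, Addis, Bomze and Schoen \cite{Sch} obtained $B\le 41.66$, and Yuhjtman \cite{Yu} lowered this to $14.316$ by averaging a subharmonic function over balls around the particles. To our knowledge this has remained the best bound; it is the one used, for instance, in the recent paper \cite{Li}. Our estimate multiplies the radius guaranteed by the formula above by more than $e^{5.2\beta}$.

In the other direction, close packings give $B\ge 8.61$ \cite{Sch}. The expected value is $B=8.611\ldots$, corresponding to the hexagonal close packing (see the discussion in \cite{KW}). We do not prove this. We reduce the length of the interval known to contain $B$ from about $5.7$ to $0.49$, so that $B$ is now determined to within $6\%$.

The proof has two ingredients. The first is classical: a potential that lies above a positive definite function $g$ has stability constant at most $g(0)/2$ \cite{FR,Ruelle}. This is the principle behind the linear programming bounds of Cohn and Elkies \cite{CE} and Cohn and Kumar \cite{CK}, and as in \cite{CE} we build $g$ from a polynomial times a Gaussian. Such a bound only sees pair correlations. Approximate calculations, which we do not use, suggest that by itself it stops near $9.13$, and that the extremal pair correlation has about $13.4$ nearest neighbours per particle.

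The second ingredient excludes such correlations. Delsarte's method \cite{DGS,OS} shows that fewer than $13.2$ equal balls can touch another one. It needs the angle between two neighbours to be at least $\pi/3$, which is false for soft particles. However, the angles of a triangle add up to $\pi$. If we sum Delsarte's inequality over all particles and group the terms by triangles, the loss from a small angle is cancelled to first order by the gain from a large one. With suitable weights on the distances the cancellation becomes an exact inequality. Adding information from spherical codes to the Cohn--Elkies bound is an idea of de Laat, Oliveira and Vallentin \cite{LOV}, and the grouping by triangles appears in the three-point bounds of Cohn, de Laat and Salmon \cite{CLS}. Both papers treat hard spheres. What is new here is an explicit inequality of this kind for soft particles.

From \cite{Yu} we use only the lower bound $0.684$ for the distances in an optimal configuration. Section 2 introduces the weights and the Delsarte polynomial. Section 3 contains the bound for the number of neighbours, and section 4 the construction of $g$. The two are combined in section 5. Some one-variable estimates are postponed to the appendix.

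\section{Elementary facts}

\begin{notation}
We write $s_+=\max\{s,0\}$. Decimals followed by dots are truncated, and the others are exact unless stated otherwise.
\end{notation}

For $\xi,r>0$ put
$$\zeta(\xi)=\min\{1,\ 1.25\,(1.8-\xi)_+\},\qquad w(r)=r^{-6}\zeta(r^2),\qquad \rho(r)=\big(1-6(1-r^2)_+^2\big)_+,$$
$$\chi(r)=2\rho(r)w(r)-w(r)^2 .$$
We have $0\le\rho\le1$ and $\chi\le1$. Moreover $\chi(1)=1$, and $\chi(r)=0$ for $r^2\ge1.8$. So $\chi$ is a weighted way of counting the neighbours at distance close to $1$.

\begin{observation}\label{weights}
(a) For $0<\kappa\le1$, the quotient $\zeta(\xi)/\zeta(\kappa\xi)$ is at most $1$ and is nonincreasing in $\xi$, as long as the denominator is positive.

(b) If $0<\kappa\le\frac{25}{32}$ and $\xi<1.8$, then $\zeta(\xi)/\zeta(\kappa\xi)\le0.13+1.22\,(1.8-\xi)$.

(c) If $a,b>0$ and $(a+b)^2\le4L$, then
$$1-\rho(a)\rho(b)\ \ge\ \sigma(L):=\min\{0.85,\ 2.2\,(0.95-L)_+\}.$$
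\end{observation}

\begin{proof}
(a) The function $\log\zeta$ is nonincreasing and concave in $\log\xi$.

(b) It suffices to take $\kappa=\frac{25}{32}$. Let $d=1.8-\xi$. If $\zeta(\kappa\xi)=1$, the quotient is at most $1.25d\le0.13+1.22d$. Otherwise it equals $d/(0.39375+0.78125d)$, and
$$(0.13+1.22d)(0.39375+0.78125d)-d=0.0511875-0.4180625d+0.953125d^2$$
has negative discriminant.

(c) The function $\rho$ is nondecreasing, and concave where it is positive. Hence $\rho(a)\rho(b)\le\rho(\frac{a+b}2)^2\le\rho(\sqrt L)^2$. We may assume $v=1-L>0$. For $v\le\frac13$ we have $1-\rho(\sqrt L)^2=12v^2-36v^4$. On $[0,\frac17]$ this is at least $11.2v^2\ge2.2v-0.11$, and on $[\frac17,\frac13]$ its derivative exceeds $2.2$. For $v\ge\frac13$ we have $1-\rho(\sqrt L)^2\ge\frac89$.
\end{proof}

Our Delsarte polynomial is $f(t)=(t-\frac12)k(t)-\varepsilon$, where $\varepsilon=0.0005$ and
$$k(t)=4.58\,(t+0.3)^2(t+0.6)^2(t+0.9)^2\,(t^2-2.336\,t+1.705).$$
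Since $k\ge0$, we have $f<0$ on $[-1,\frac12]$. Also $f(1)=13.197\ldots<13.2$.

\begin{observation}\label{legendre}
For unit vectors $e_i\in\R^3$ and real numbers $m_i$ we have
$$\sum_{i,j}m_im_j\big(f(e_i\cdot e_j)-1\big)\ge0 .$$
\end{observation}

\begin{proof}
Expanding the product,
\begin{align*}
\frac{f(t)+\varepsilon}{4.58}={}&t^9+0.764t^8-2.1166t^7-1.42562t^6+2.464992t^5+2.6074152t^4\\
&+0.29340954t^3-0.485597754t^2-0.198048888t-0.02237301 .
\end{align*}
The coefficients of $f$ in the Legendre polynomials $P_0,\dots,P_9$, truncated to five decimals, are
\begin{gather*}
1.00010,\quad 2.75540,\quad 3.64586,\quad 3.23610,\quad 1.86900,\\
0.57247,\quad 0.00016,\quad 0.00017,\quad 0.06960,\quad 0.04823 .
\end{gather*}
Thus $f-1$ is a positive combination of the $P_l$. Each matrix $(P_l(e_i\cdot e_j))_{i,j}$ is positive semidefinite by the addition theorem for spherical harmonics.
\end{proof}

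The next estimates are proved in the appendix. We write
$$\kappa(u)=\frac1{(1+2u)(1-\frac23u)},\qquad \Theta(u)=5.473\,\big(\sqrt{1+2u}-1\big)\,\kappa(u)^3 .$$
Notice that $1/\kappa(u)=\frac43(1-t^2)$ for $t=\frac12-u$.

\begin{proposition}\label{onevar}
(a) For $\frac12\le t\le1$,
$$f(t)\big(\tfrac43(1-t^2)\big)^3\le\min\{5.473\,(t-\tfrac12),\ 0.7\},\qquad f(t)\big(\tfrac54-t\big)^3\le0.42 .$$

(b) For $0\le u\le0.3$ we have $\Theta(u)\le0.7$ and $\Theta(u)\min\{1,\,1.07-2u\}\le|f(\frac12-u)|$.

(c) For $0.3\le u\le0.5$ we have $|f(\frac12-u)|\ge0.32-1.54\,(u-0.3)$.
\end{proposition}

\begin{observation}\label{angles}
The cosines $t_1,t_2,t_3$ of the angles of a triangle satisfy
$$\sum_{t_i\ge1/2}\big(t_i-\tfrac12\big)\le\sum_{t_i<1/2}\big(\sqrt{2-2t_i}-1\big).$$
\end{observation}

\begin{proof}
The function $\varphi(\delta)=\cos(\frac\pi3-\delta)-\frac12$ is concave on $[0,\frac\pi3]$ and vanishes at $0$. An angle $\frac\pi3-\delta$ contributes $\varphi(\delta)$ to the left side, and an angle $\frac\pi3+\delta$ contributes $2\varphi(\delta/2)$ to the right side. If one angle exceeds $\frac\pi3$, the claim is $\varphi(\delta_1)+\varphi(\delta_2)\le2\varphi(\frac{\delta_1+\delta_2}2)$. If two do, it is $\varphi(\delta_1+\delta_2)\le2\varphi(\frac{\delta_1}2)+2\varphi(\frac{\delta_2}2)$. Both follow from concavity and $\varphi(0)=0$. The equilateral case is trivial.
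\end{proof}

\section{Estimate for the number of neighbours}

We first show that the three angles of a triangle compensate each other.

\begin{proposition}\label{triangle}
Consider a triangle, possibly degenerate, whose sides are at least $0.684$. At each vertex let $a,b$ be the adjacent sides and $t$ the cosine of the angle. Then
$$\sum_{\rm vertices}w(a)w(b)\big(f(t)-1+\rho(a)\rho(b)\big)\le0 .$$
\end{proposition}

\begin{proof}
If $w$ vanishes at the longest side, only the term of the largest angle remains. It is nonpositive because $t\le\frac12$ there. So we may assume that all sides are shorter than $\sqrt{1.8}$. Dividing by the product of the three weights, we have to show that the numbers
$$T=\frac{f(t)-1+\rho(a)\rho(b)}{w(c)}$$
have a nonpositive sum, where $c$ is the side opposite the vertex. We always have $T\le f(t)/w(c)$. If $t<\frac12$, put $L=c^2/(2-2t)$. Since $c^2=\frac{1-t}2(a+b)^2+\frac{1+t}2(a-b)^2$, we have $(a+b)^2\le4L$. By observation \ref{weights}(c),
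\begin{equation}\label{large}
T\le-\frac{|f(t)|+\sigma(L)}{w(c)}\qquad(t<\tfrac12).
\end{equation}

Suppose that no angle is obtuse, and let $c_*$ be $\sqrt3$ times the circumradius. By the law of sines, $c^2=\frac43(1-t^2)c_*^2$ at every vertex. In particular $c_*$ does not exceed the longest side, so $w(c_*)>0$. If $t\ge\frac12$, then $c\le c_*$ and $\zeta(c^2)\ge\zeta(c_*^2)$, and proposition \ref{onevar}(a) gives
\begin{equation}\label{small}
T\le\frac{\min\{5.473\,(t-\frac12),\ 0.7\}}{w(c_*)}\qquad(t\ge\tfrac12).
\end{equation}
If $t=\frac12-u<\frac12$, then $c^2=(1+2u)L$ and $c_*^2=\kappa(u)c^2=3L/(3-2u)$, so that
$$\frac{w(c)}{w(c_*)}=\kappa(u)^3H(L),\qquad H(L)=\frac{\zeta\big((1+2u)L\big)}{\zeta\big(3L/(3-2u)\big)}\le1 .$$
We distinguish three cases according to the cosine of the largest angle.

\medskip
\underline{Case 1:} the cosine is at least $0.2$. By \eqref{small} and observation \ref{angles}, it is enough to prove $T\le-5.473(\sqrt{1+2u}-1)/w(c_*)$ at each vertex with $t=\frac12-u$, $0<u\le0.3$. By \eqref{large}, this follows from
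\begin{equation}\label{goal}
\Theta(u)H(L)\le|f(\tfrac12-u)|+\sigma(L).
\end{equation}
The left side is at most $0.7$, so we may assume $\sigma(L)=2.2(0.95-L)_+$.

We claim that $H(0.95)\le\min\{1,1.07-2u\}$. If the denominator of $H(0.95)$ is $1$, this is clear, because the numerator is at most $1.0625-2.375u$. Otherwise
$$1.07-2u-H(0.95)=1.07-2u-\frac{(0.85-1.9u)(3-2u)}{2.55-3.6u}=\frac{0.1785-1.552u+3.4u^2}{2.55-3.6u},$$
and the last numerator has negative discriminant.

For $L\ge0.95$ we have $H(L)\le H(0.95)$ by observation \ref{weights}(a). For $L<0.95$, the denominator of $H(L)$ is at least that of $H(0.95)$, which is at least $\zeta(1.1875)>0.76$. The numerator of $H(L)$ exceeds that of $H(0.95)$ by at most $1.25\cdot1.6\,(0.95-L)$. In both situations
$$H(L)\le\min\{1,1.07-2u\}+2.7\,(0.95-L)_+ .$$
Now \eqref{goal} follows from proposition \ref{onevar}(b), since $0.7\cdot2.7<2.2$.

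\medskip
\underline{Case 2:} the cosine is $\frac12-u$ with $0.3<u\le0.5$. By \eqref{large} and \eqref{small}, the other two vertices contribute at most $1.4/w(c_*)$ in total. So it suffices to prove, at the largest angle,
$$1.4\,\kappa(u)^3H(L)\le|f(\tfrac12-u)|+\sigma(L).$$
Here $\kappa(u)\le\frac{25}{32}$, so $1.4\,\kappa(u)^3<0.668$, and again we may assume $\sigma(L)=2.2(0.95-L)_+$. We have
$$1.8-c^2\le0.28-1.9\,(u-0.3)+2\,(0.95-L)_+ .$$
By observation \ref{weights}(b),
$$0.668\,H(L)\le0.316-1.54\,(u-0.3)+1.63\,(0.95-L)_+ ,$$
and proposition \ref{onevar}(c) finishes this case.

\medskip
\underline{Case 3:} the cosine is negative. Now let $c$ be the longest side and $a,b$ the other two. As $0.684>\frac12\sqrt{1.8}$, both $a$ and $b$ exceed $c/2$. Let $t$ be the cosine of the angle opposite $b$. From $a^2+b^2<c^2$ we get $t>a/c>\frac12$, and therefore
$$\frac{b^2}{c^2}-\Big(\frac54-t\Big)=\Big(\frac ac-\frac12\Big)\Big(\frac ac+\frac12-2t\Big)\le0 .$$
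In particular $b^2\le\frac34c^2$. By proposition \ref{onevar}(a), the term $T$ of this vertex satisfies
$$w(c)\,T\le f(t)\,\frac{b^6}{c^6}\,\frac{\zeta(c^2)}{\zeta(b^2)}\le0.42\,\frac{\zeta(c^2)}{\zeta(\frac34c^2)} .$$
The same holds at the vertex opposite $a$. At the obtuse vertex $L\le c^2/2$. Using observation \ref{weights}(a) and (b),
$$0.84\,\frac{\zeta(c^2)}{\zeta(\frac34c^2)}\le\min\{0.84,\ 0.11+1.1\,(1.8-c^2)\}\le\sigma(c^2/2)\le\sigma(L).$$
By \eqref{large}, the three terms have a nonpositive sum.
\end{proof}

\begin{proposition}\label{kissing}
If the distances in a finite set $X\subset\R^3$ are at least $0.684$, then
$$\sum_{x\in X}\ \sum_{y\in X\setminus\{x\}}\chi(\|x-y\|)\le13.2\,|X| .$$
\end{proposition}

\begin{proof}
Fix $x\in X$. For $y,z\in X\setminus\{x\}$ write $w_y=w(\|x-y\|)$ and $\rho_y=\rho(\|x-y\|)$, and let $t_{yz}$ be the cosine of the angle between $y-x$ and $z-x$. Put $M_x=\sum_y\rho_yw_y$. By observation \ref{legendre},
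$$2\cdot13.2\,M_x-13.2^2\le M_x^2\le\sum_{y,z}w_yw_z\big(f(t_{yz})-1+\rho_y\rho_z\big).$$
A term with $y=z$ is at most $13.2\,w_y^2$. Now sum over $x$. The terms with $y\ne z$ add up to twice the sum, over all triangles in $X$, of the expression in proposition \ref{triangle}. Discarding them and dividing by $13.2$, we obtain $\sum_x\sum_y(2\rho_yw_y-w_y^2)\le13.2\,|X|$.
\end{proof}

\section{A positive definite minorant}

Let
$$p(\xi)=30.948+25.679\xi+25.643\xi^2-17.385\xi^3+16.62\xi^4-34.11\xi^5+17.55\xi^6-2.5\xi^7 .$$
For $x\in\R^3$ and $\xi=\|x\|^2$ define
$$g(x)=e^{-4\xi}p(\xi)-\int_0^4\alpha^2e^{-\alpha\xi}\,d\alpha .$$
The integral is the long-range part of $2\|x\|^{-6}$ in Ewald's splitting. The function $g$ is continuous and integrable, and $g(0)=30.948-\frac{64}3$.

\begin{proposition}\label{posdef}
For every finite $X\subset\R^3$ we have $\sum_{x,y\in X}g(x-y)\ge0$.
\end{proposition}

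\begin{proof}
We compute $\hat g(\omega)=\int g(x)e^{-i\omega\cdot x}dx$ in terms of $s=\|\omega\|^2/64$. It will be clear that $\hat g$ is integrable, so by Fourier inversion it suffices to show $\hat g\ge0$.

The transform of $e^{-\alpha\xi}$ is $(\pi/\alpha)^{3/2}e^{-16s/\alpha}$. Differentiating in $\alpha$, the transform of $\xi^ne^{-4\xi}$ is $(\pi/4)^{3/2}e^{-4s}$ times the Laguerre polynomial
$$4^{-n}n!\,L_n^{(1/2)}(4s)=\sum_{j=0}^n(-1)^j\binom nj\frac{(2n+1)!!}{(2j+1)!!}\,8^{j-n}s^j .$$
Hence the transform of $e^{-4\xi}p(\xi)$ is $(\pi/4)^{3/2}e^{-4s}\tilde p(s)$, where the coefficients of $\tilde p$, starting from the constant term, are
\begin{gather*}
42.666752\ldots,\quad-25.480938\ldots,\quad-21.015952\ldots,\quad0.334526\ldots,\\
3.735820\ldots,\quad22.9584375,\quad-15.2625,\quad2.5 .
\end{gather*}
Thus $\tilde p(s)\ge\frac{128}3+s\,N(s)$ for $s\ge0$, with
$$N(s)=-25.481-21.016s+0.3345s^2+3.7358s^3+22.9584s^4-15.2625s^5+2.5s^6 .$$
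For the integral term we substitute $\alpha=4/(1+v)$ and integrate by parts. Its transform is $(\pi/4)^{3/2}e^{-4s}$ times
$$64\int_0^\infty\frac{e^{-4sv}\,dv}{(1+v)^{5/2}}=\frac{128}3-\frac{512}3\,sJ(4s),\qquad J(y)=\int_0^\infty\frac{e^{-yv}\,dv}{(1+v)^{3/2}} .$$
So we have to prove $N(s)+\frac{512}3J(4s)\ge0$.

Consider the probability measure $d\mu=t^{1/2}e^{-t}dt/\Gamma(\frac32)$ on $(0,\infty)$, whose moments are $(2n+1)!!/2^n$. Its Laplace transform is $(1+v)^{-3/2}$, so $J(y)=\int(y+t)^{-1}d\mu$. The polynomial $\ell(t)=1.2875-0.255t+0.03t^2-t^3/750$ satisfies
$$\int\ell\,d\mu=1,\qquad\int\ell^2\,d\mu=1.03146,\qquad\int t\,\ell^2\,d\mu=1.15755 .$$
By the Cauchy--Schwarz inequality, $J(y)\ge1/(1.15755+1.03146y)$. It follows that $\frac{512}3J(4s)\ge41.365/(s+0.2806)$, and it remains to show that
$$V(s)=(s+0.2806)N(s)+41.365$$
is positive for $s\ge0$.

Dividing twice by $s-1.04$ we find
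$$V(s)=v_0+v_1(s-1.04)+(s-1.04)^2S(s),\qquad v_0=0.002006\ldots,\quad v_1=0.474664\ldots,$$
where each coefficient of $S$ is at least the corresponding one of
$$S_-(s)=2.5s^5-9.361s^4-3.5s^3+13.02s^2+32.25s+32.08 .$$
On $[0,1.04]$ we have $S_-\ge32$, and $V>0$ there because $v_1^2<4\cdot32\,v_0$. For $s\ge1.04$ it is enough that $S_-\ge0$. Dividing twice by $s-2.94$,
$$S_-(s)=s_0+s_1(s-2.94)+(s-2.94)^2\big(2.5s^3+5.339s^2+6.28432s+3.8236212\big),$$
with $s_0=0.246\ldots$ and $s_1=0.413\ldots$. This is positive because $s_1^2<4\cdot3.8\,s_0$.
\end{proof}

\begin{proposition}\label{minorant}
For $r=\|x\|\ge0.684$ we have
$$g(x)\le1.17\,r^{-12}-2r^{-6}+0.45\,\chi(r).$$
\end{proposition}

\begin{proof}
Writing $\int_0^4=\int_0^\infty-\int_4^\infty$, we get
$$g(x)=e^{-4\xi}\xi^{-6}R(\xi)-2\xi^{-3},\qquad R(\xi)=\xi^6p(\xi)+16\xi^5+8\xi^4+2\xi^3 .$$
So the claim is
$$R(\xi)\le e^{4\xi}q(\xi),\qquad q(\xi)=1.17+0.45\,\xi^6\chi(\sqrt\xi),$$
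for $\xi\ge0.684^2>0.46$. We use $e^4=54.598150\ldots$ and treat three regions.

\medskip
\underline{Region 1:} $\xi=1-v$ with $0\le v\le0.54$. Here
$$q(\xi)\ge q_1:=0.72+0.9\,(1-v)^3(1-6v^2)>0 .$$
From $-v-\log(1-v)\ge v^2/2$ we get $e^{4\xi}\ge54.598\,\xi^4(1+2v^2)$. It is therefore enough to prove that the polynomial
$$54.598\,(1-v)(1+2v^2)\,q_1-\xi^{-3}R(\xi)$$
is nonnegative. Expanding in $v$ and rounding the coefficients down, it is at least
$$0.003+0.01v+5v^2+v^3\big(399-1494v+3086v^2-3828v^3+2434v^4-601v^5-8v^6\big).$$
On $[0,0.54]$ we have $2434-601v-8v^2\ge2100$ and $3086-3828v+2100v^2\ge1600$. Thus the bracket is at least $399-1494v+1600v^2$, which has negative discriminant.

\medskip
For the other two regions put $\xi=1+\tau$. We have $q=1.17$ for $\tau\ge0.8$, while for $0\le\tau\le0.8$ the function $q$ equals
$$q_2=1.62+2.7\tau-1.378125\tau^2-2.475\tau^3-1.125\tau^4 .$$
Consider the entire functions $W_2(\tau)=e^{4\xi}q_2-R$ and $W_3(\tau)=1.17e^{4\xi}-R$. The table gives the coefficients of $\tau^n$, exact for $R$ and rounded for $W_2$ and $W_3$.
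$$
\begin{array}{r|r|r|r||r|r|r|r}
n&R&W_2&W_3&n&R&W_2&W_3\\ \hline
0&88.445&0.004&-25&7&-47.337&-1565&255\\
1&501.210&0.001&-246&8&458.678&-2072&-355\\
2&1144.773&77&-634&9&346.265&-1580&-300\\
3&1199.643&487&-518&10&84.710&-864&-66\\
4&189.135&1123&492&11&-18.510&-403&25\\
5&-902.035&1100&1447&12&-14.950&-186&17\\
6&-874.055&-100&1237&13&-2.500&-83&3
\end{array}
$$
For $n\ge14$ the coefficients of $W_3$ are positive. Those of $W_2$ are negative, because $E_n=4^n/n!$ satisfies $1.62E_n+2.7E_{n-1}<E_{n-2}$. We also need the values
$$W_2(0.8)=W_3(0.8)=58.2\ldots,\qquad W_3(2)=1165.0\ldots,\qquad W_3'(2)=5184.2\ldots,$$
which follow from $p(1.8)=32.6621904$, $p(3)=253.317$ and $p'(3)=520.952$.

\medskip
\underline{Region 2:} $0\le\tau\le0.8$. The coefficients of $W_2$ are positive for $n\le5$ and negative for $n\ge6$. Hence $\tau^{-5}W_2(\tau)$ is decreasing for $\tau>0$, and it is positive at $0.8$.

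\medskip
\underline{Region 3:} $\tau\ge0.8$. Let $\psi(\tau)=c_1(\tau/2)^8+c_2(\tau/2)^{10}$ have the same value and derivative as $W_3$ at $\tau=2$. Since $8<2W_3'(2)/W_3(2)<10$, both $c_1$ and $c_2$ are positive. Therefore the coefficients of $W_3-\psi$ have the same signs as those of $W_3$, with three sign changes. By Descartes' rule of signs for power series \cite[Part V]{PS}, $W_3-\psi$ has at most three positive zeros, counted with multiplicity. It is negative at $0$, and it is positive at $0.8$ because $\psi(0.8)\le0.4^8\,W_3(2)<1$. So it has one zero in $(0,0.8)$, a zero of order exactly two at $2$, and no other positive zeros. We conclude that $W_3\ge\psi>0$ on $[0.8,\infty)$.
\end{proof}

\section{Lower bound for the energy per particle}

\begin{theorem}\label{main}
Let $\Phi(r)=r^{-12}-2r^{-6}$. Every nonempty finite set $X\subset\R^3$ satisfies
$$\frac1{|X|}\sum_{\{x,y\}\subset X}\Phi(\|x-y\|)\ge-9.09948 .$$
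In particular, the stability constant of the Lennard-Jones potential is less than $9.1$.
\end{theorem}

\begin{proof}
By \cite[proposition 3.2 and corollary 3.3]{Yu}, the minimum of the energy among configurations of $n$ points in $\R^3$ is attained, and all the distances in a minimizer exceed $0.684$. So we may assume that $X$ has this property. The dilated set $Y=1.17^{1/6}X$ has it as well. If two points of $Y$ are at distance $r$, the corresponding points of $X$ have interaction $1.17\,(1.17r^{-12}-2r^{-6})$. By proposition \ref{minorant},
$$E(X)\ge1.17\sum_{\{x,y\}\subset Y}\Big(g(x-y)-0.45\,\chi(\|x-y\|)\Big).$$
Propositions \ref{posdef} and \ref{kissing} give
$$\sum_{\{x,y\}\subset Y}g(x-y)\ge-\frac{g(0)}2\,|X|,\qquad\sum_{\{x,y\}\subset Y}\chi(\|x-y\|)\le\frac{13.2}2\,|X| .$$
Therefore
\[
\frac{E(X)}{|X|}\ge-\frac{1.17}2\Big(30.948-\frac{64}3+0.45\cdot13.2\Big)=-9.09948 .\qedhere
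\]
\end{proof}

\section*{Appendix}

We prove proposition \ref{onevar}.

\medskip
(a) Since $f\le(t-\frac12)k$, it suffices to bound on $[\frac12,1]$ the functions
$$\phi_1=k(t)\big(\tfrac43(1-t^2)\big)^3,\qquad\phi_2=(t-\tfrac12)\phi_1,\qquad\phi_3=(t-\tfrac12)k(t)\big(\tfrac54-t\big)^3 .$$
The quadratic factor of $k$ is at least $0.369$ on this interval, so
$$(\log k)''\le\frac2{0.369}-2\Big(\frac1{1.3^2}+\frac1{1.6^2}+\frac1{1.9^2}\Big)<3 .$$
The logarithms of $(1-t^2)^3$, $t-\frac12$ and $(\frac54-t)^3$ have second derivatives at most $-12$, $-4$ and $-\frac{16}3$. Hence $(\log\phi_i)''\le-6$. For any $t_0$ with $\phi_i(t_0)>0$ this gives $\phi_i\le\phi_i(t_0)e^{d^2/12}$, where $d=|(\log\phi_i)'(t_0)|$. We obtain the following upper bounds.
$$
\begin{array}{c|c|c|c|c}
&t_0&\phi_i(t_0)&d&\max\phi_i\\ \hline
\phi_1&0.5&5.471&0.05&5.473\\
\phi_2&0.7&0.698&0.12&0.7\\
\phi_3&0.8&0.409&0.46&0.42
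\end{array}
$$

For (b) and (c) we use $|f(\frac12-u)|=u\,k(\frac12-u)+\varepsilon$ and the expansion
\begin{align*}
\frac{k(\frac12-u)}{4.58}={}&1.194527488-4.836841856u+6.12610744u^2-1.4436952u^3\\
&+0.298982u^4-7.01428u^5+9.9394u^6-5.264u^7+u^8 .
\end{align*}
For $0\le u\le\frac12$ it implies
$$k(\tfrac12-u)\ge k_-(u):=5.47-22.16u+28u^2-6.62u^3-6.1u^4 .$$
Indeed, the coefficients of the difference up to $u^3$ are positive. The remaining terms equal $u^4$ times a quartic whose coefficients in the variable $\frac12-u$ are $0.059\ldots$, $2.39\ldots$, $16.2\ldots$, $14.9\ldots$ and $4.58$.

\medskip
(b) For $0\le u\le0.3$ we have $\frac12(\sqrt{1+2u}+1)\ge1+\frac u2-\frac{u^2}4$ and
$$\kappa(u)^{-3}=1+4u+\tfrac43u^2-\tfrac{224}{27}u^3-\tfrac{16}9u^4+\tfrac{64}9u^5-\tfrac{64}{27}u^6\ge1+4u+\tfrac43u^2-8.5u^3 ,$$
the difference being at least $u^3(0.2-1.78u+6.4u^2)$. The product of these two lower bounds is at least
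$$1+4.5u+u^2\big(\tfrac{37}{12}-\tfrac{53}6u-\tfrac{55}{12}u^2\big)\ge1+4.5u .$$
Hence $\Theta(u)\le5.473\,u/(1+4.5u)<0.7$. It remains to check that
$$5.473\,u\min\{1,1.07-2u\}\le u\,G(u)+\varepsilon,$$
where
$$G(u)=(1+4.5u)k_-(u)=5.47+2.455u-71.72u^2+119.38u^3-35.89u^4-27.45u^5 .$$
For $u\le0.035$ we have $G(u)>5.468$, and $0.005\,u<\varepsilon$. On $[0.035,0.3]$ consider $D(u)=G(u)-5.473\,(1.07-2u)$. There $D'''>0$, and $D'(0.3)=-2.38\ldots<0$, so the set where $D'>0$ is an initial segment. The minimum of $D$ is therefore attained at an endpoint. The values $D(0.035)=0.00013\ldots$ and $D(0.3)=0.045\ldots$ are positive.

\medskip
(c) Put $d=u-0.3\in[0,0.2]$. Then
$$u\,k_-(u)=0.334155-1.22801d-2.1818d^2+14.566d^3-15.77d^4-6.1d^5 .$$
It follows that
$$u\,k_-(u)-(0.32-1.54d)\ge0.014+d\,(0.31-2.19d+11d^2),$$
and the last quadratic has negative discriminant. \qed

\end{document}
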